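\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{hyperref}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\dd}{\textup{d}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\pp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[The geometric Cauchy problem for spherical surfaces]
{A short solution of the geometric Cauchy problem for spherical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Spherical surfaces, constant Gauss curvature, loop groups,
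Cauchy problem, singularities, sinh-Gordon equation}
\subjclass[2020]{Primary 53A05, 53C43; Secondary 57R45}

\begin{abstract}
We give a short proof of Brander's loop group solution of the regular and
singular geometric Cauchy problems for surfaces of Gauss curvature $1$,
including the criteria for cuspidal edges, swallowtails, cuspidal butterflies,
cones and cuspidal beaks. One gauge computation solves the problem for all
analytic data. It also shows that, in the singular case, the singular set is cut
out by the logarithm of the constant term of the positive Iwasawa factor. This
function has the form $c(x)y+O(y^3)$, where $c$ is the diagonal coefficient of
the potential, and the criteria are read off from this expansion.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Motivation and goals}
The geometric Cauchy problem for surfaces of constant Gauss curvature $K=1$ in
$\R^3$, or \emph{spherical surfaces}, asks for such a surface through a given
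curve, either with a given normal or with the curve as a singular curve. The main
results of Brander's paper \cite{B} (Proposition 4.1 and Theorems 4.4, 4.6, 4.7
and 4.8) solve these problems by the method of Dorfmeister, Pedit and Wu (DPW)
\cite{DPW}. They give explicit potentials and determine the type of singularity
from the data. Our goal is a simpler proof of all of these statements.

The argument in \cite{B} starts from a solution, adapts a frame to it, and solves
for the potential, separately for each kind of data. Existence then comes from the
DPW theorem, and uniqueness from the argument of Brander and Dorfmeister
\cite{BD}, which uses the Birkhoff decomposition. The singularities are found by
writing the harmonic map equations in each adapted frame. The cuspidal beaks needs
a further second order calculation with the Gauss equation.

We go in the other direction and start from the potential. The DPW method factors
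a holomorphic map as $\hat\Phi=\hat F\hat B$ and builds the surface from $\hat F$.
The point of this note is that $\hat B$ already describes the singularities.
Write its constant term as $\diag(e^{-\omega/2},e^{\omega/2})$. The computation
which shows that $\hat F$ gives a solution also gives $\omega$, $\omega_y$ and
$\Delta\omega$ along the initial curve $y=0$. For singular data the area density
is a non-vanishing multiple of $\omega$, and
\[
\omega(x,y)=c(x)\,y+O(y^3),
\]
where $c$ is the diagonal coefficient of the potential. No other information about
the surface away from the curve is needed.

Several ingredients are due to others. Extending the Maurer-Cartan form
holomorphically from a curve is the idea of \cite{BD}, and the gauge computation
is that of \cite{DPW}. G\'alvez, Hauswirth and Mira \cite[\S 2]{GHM} obtained
local existence and uniqueness from the Cauchy-Kovalevskaya theorem, and observed
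that a singular curve determines its own normal; our uniqueness arguments are
versions of theirs. It is also known that the singular set is the zero set of a
solution of the sinh-Gordon equation \cite[\S 2]{GHM}, \cite[Theorem 2.13]{SUY}.
Closest to our approach, Brander and Tari \cite[\S 2.1]{BT} express the rank of the
Gauss map through the constant term of $\hat B$ and evaluate the result at the base
point. For the solution of the Cauchy problem they refer to \cite{B}. Brander and
Kobayashi \cite{BK} adapt the proof in \cite{B} to Cauchy data for a harmonic map.
What we add is the expansion of $\omega$ along the whole curve, and its use in
place of the case by case calculations.

\subsection*{Organization and results of this article}
Section \ref{prelim} fixes conventions and states the three general facts that we
quote: the analyticity of harmonic maps, the Iwasawa decomposition, which is part
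of the definition of the DPW method, and the recognition criteria for singularities
of fronts. All three are also used in \cite{B}. We do not assume the DPW theorem,
or any result of \cite{B} or \cite{BD}.

Section \ref{gcp} contains the proof. Theorem \ref{main} solves the Cauchy problem
for arbitrary analytic data, and Proposition \ref{types} identifies the
singularities. Brander's results, restated as Theorems \ref{regular}, \ref{edge}
and \ref{nonregular}, follow by substitution.

\section{Preliminaries}\label{prelim}

Throughout, $\Omega\subset\C$ is a simply connected domain with coordinate
$z=x+iy$, and $J\subset\Omega\cap\R$ is an open interval. Analytic means real
analytic.

\subsection{Spherical frontals}
A \emph{spherical frontal} is a smooth map $f:\Omega\to\R^3$, together with a smooth
map $N:\Omega\to\SSS^2$, such that
\begin{equation}\label{system}
f_x=-N\times N_y,\qquad f_y=N\times N_x .
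\end{equation}
Immersed surfaces with $K=1$ are locally of this form, in suitably oriented
conformal coordinates for the second fundamental form \cite[\S 2]{GHM}. In \cite{B}
the signs in \eqref{system} are reversed. This amounts to the substitution
$y\mapsto -y$, which fixes $J$; our signs are the ones that the DPW method returns.
The integrability condition of \eqref{system} is the harmonic map equation
$N\times\Delta N=0$. Smooth solutions of this elliptic system are analytic
\cite{Mor}, so $N$ and $f$ are analytic.

The system \eqref{system} is unchanged by $N\mapsto-N$. It says exactly that the
$\C^3$-valued form $N\times\dd N+i\,\dd f$ has type $(1,0)$, and then
\begin{equation}\label{oneform}
N\times \dd N+i\,\dd f=(f_y+if_x)\,\dd z .
\end{equation}
So it is invariant under holomorphic changes of coordinate. Moreover, wherever
$\dd f\ne0$ the form \eqref{oneform} is injective, so $(f,N)$ is an immersion, that
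is, $f$ is a \emph{front}. From \eqref{system} we have $N_y=N\times f_x$ and, with
$D:=\langle f_x,N_x\rangle$,
\begin{equation}\label{density}
f_x\times f_y=N_x\times N_y=DN,\qquad
\langle\dd f,\dd N\rangle=D\,(\dd x^2+\dd y^2).
\end{equation}
Thus $f$ is immersed, with $K=1$, where $D\neq0$, and singular where $D=0$. A
singular point is \emph{non-degenerate} if $\dd D\neq0$ there.

\begin{lemma}\label{unique}
A spherical frontal on $\Omega$ is determined by the restriction of $(f,N)$ to $J$.
\end{lemma}
\begin{proof}
By induction on the number of $y$-derivatives, the equations $f_y=N\times N_x$ and
$N_y=N\times f_x$ determine all derivatives of $(f,N)$ along $J$ from this
restriction. The pair $(f,N)$ is analytic and $\Omega$ is connected.
\end{proof}

Nothing is lost by prescribing data on the real axis. The holomorphic extension of a
regular analytic curve $\gamma:J\to\Omega$ is a local change of coordinate carrying
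$J$ to $\gamma$. Also, if $\gamma$ is smooth, $f\circ\gamma$ is regular and
$(f,N)\circ\gamma$ is analytic, then $\gamma$ is regular and analytic, because
$(f,N)$ is an analytic immersion along it. Uniqueness is understood up to such
changes of coordinate and the sign of $N$.

\subsection{The DPW method}
As in \cite{B}, we identify $\R^3$ with $\su$, using the inner product
$-2\trace(XY)$ and the orthonormal basis
\[
e_1=\frac12\begin{pmatrix}0&-i\\-i&0\end{pmatrix},\quad
e_2=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
e_3=\frac12\begin{pmatrix}i&0\\0&-i\end{pmatrix}.
\]
The bracket is the cross product. Put $\pp=\mathrm{span}(e_1,e_2)$. Conjugates and
real and imaginary parts in $\mathfrak{sl}(2,\C)=\C^3$ are taken with respect to
$\su=\R^3$.

A matrix function of $\lambda=e^{it}$ is \emph{twisted} if its diagonal entries are
even in $\lambda$ and its other entries are odd. The \emph{Iwasawa decomposition}
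\cite{PS,DPW} states that each smooth twisted loop $\hat\Phi$ in $SL(2,\C)$ factors
uniquely into twisted loops,
\begin{equation}\label{iwasawa}
\hat\Phi=\hat F\hat B,\qquad
\hat B|_{\lambda=0}=\exp(i\omega e_3)=\diag(e^{-\omega/2},e^{\omega/2}),
\quad\omega\in\R,
\end{equation}
where $\hat F$ takes values in $SU(2)$ and $\hat B$ extends holomorphically to a map
from $|\lambda|<1$ into $SL(2,\C)$. The factors depend smoothly on $\hat\Phi$.

Let $\hat\eta$ be a holomorphic $1$-form on $\Omega$ with values in twisted loops in
$\mathfrak{sl}(2,\C)$, and fix a base point $x_*\in J$. The \emph{DPW method} with
potential $\hat\eta$ is the following recipe. Solve
$\hat\Phi^{-1}\dd\hat\Phi=\hat\eta$ with $\hat\Phi(x_*)=I$, apply \eqref{iwasawa} at
each point, and set
\[
F=\hat F|_{t=0},\qquad N=\Ad_Fe_3,\qquad
f=(\partial_t\hat F)\,\hat F^{-1}\big|_{t=0}.
\]
The last expression is the Sym formula, since
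$\partial_t=i\lambda\partial_\lambda$.

\subsection{Singularities of fronts}\label{criteria}
Let $f$ be a front such that $\dd f$ has rank one at $z_0$. Let $\delta$ be any
non-vanishing multiple of the area density $\det(f_x,f_y,N)$. Let $\xi$ be any
\emph{null field}, that is, a vector field near $z_0$ which spans $\ker\dd f$ at the
singular points; such fields exist. Then the germ of $f$ at $z_0$ is, up to
diffeomorphisms of source and target,
\begin{itemize}
\item a cuspidal edge, a swallowtail or a cuspidal butterfly if and only if
$\dd\delta\ne0$ at $z_0$ and the least $k$ with $\xi^k\delta(z_0)\neq0$ is $1$, $2$ or
$3$ respectively;
\item a cuspidal beaks if and only if $\dd\delta=0$, $\det\Hess\delta<0$ and
$\xi^2\delta\neq0$ at $z_0$.
\end{itemize}
These criteria come from \cite[Proposition 1.3]{KRSUY}, \cite[Theorem 8.2]{IS} and
\cite[Theorem A.1]{IST}. They are collected in this form in \cite[Lemma 3.1]{PRST}.
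A \emph{cone point} is, by definition, a curve of non-degenerate singular points on
which $f$ is constant.

\section{The geometric Cauchy problem for spherical surfaces}\label{gcp}

\subsection{A single potential for all data}
By \emph{Cauchy data} we mean analytic maps $f_0:J\to\R^3$ and $N_0:J\to\SSS^2$ with
$\langle f_0',N_0\rangle=0$. Neither map need be regular. Choose an analytic, positively
oriented orthonormal frame $E_1,E_2,E_3$ along $J$ with $E_3=N_0$; parallel transport
along $N_0$ provides one. Write $E_j=\Ad_{F_0}e_j$ with $F_0:J\to SU(2)$ analytic, and
define $p,q:J\to\pp$ and $c:J\to\R$ by
\begin{equation}\label{pqc}
F_0^{-1}F_0'=p+c\,e_3,\qquad f_0'=\Ad_{F_0}q .
\end{equation}
Explicitly,
\begin{equation}\label{angular}
p=\langle E_2',E_3\rangle e_1+\langle E_3',E_1\rangle e_2,\qquad
c=\langle E_1',E_2\rangle .
\end{equation}
Conversely, integrating \eqref{pqc} produces Cauchy data from any analytic $p,q,c$.
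After a rigid motion, which we suppress from now on, $f_0(x_*)=0$ and $F_0(x_*)=I$. We
take for $\Omega$ any simply connected domain containing $J$ to which $p,q,c$ extend
holomorphically, and denote the extensions by the same letters.

\begin{theorem}\label{main}
There is exactly one spherical frontal on $\Omega$ with $(f,N)=(f_0,N_0)$ on $J$. It is
given by the DPW method with potential
\begin{equation}\label{potential}
\hat\eta=\left(\frac{p-iq}{2}\,\lambda+c\,e_3+\frac{p+iq}{2}\,\lambda^{-1}\right)\dd z .
\end{equation}
The function $\omega:\Omega\to\R$ defined by \eqref{iwasawa} satisfies
\begin{gather}
f_y+if_x=\Ad_F\Ad_{\exp(i\omega e_3)}(p+iq),\label{derivative}\\
\Delta\omega=D,\qquad \omega(x,0)=0,\qquad\omega_y(x,0)=c(x).\label{omega}
\end{gather}
\end{theorem}

\begin{proof}
Uniqueness is Lemma \ref{unique}. Apply the DPW method to \eqref{potential}. Since
$\hat F=\hat\Phi\hat B^{-1}$,
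\[
\hat\alpha:=\hat F^{-1}\dd\hat F=\hat B\hat\eta\hat B^{-1}-\dd\hat B\,\hat B^{-1}.
\]
The right side has no power of $\lambda$ below $\lambda^{-1}$. The coefficient of
$\lambda^{-1}$ is $\theta/2$, where
\[
\theta:=\Ad_{\exp(i\omega e_3)}(p+iq)\,\dd z
\]
takes values in $\pp\otimes\C$. The $\dd\bar z$-part of the coefficient of $\lambda^0$
comes only from $\dd\hat B\,\hat B^{-1}$, and is
$-i\omega_{\bar z}e_3\,\dd\bar z$. The left side is $\su$-valued, so the coefficients of
$\lambda^k$ and $\lambda^{-k}$ are conjugate. These facts determine $\hat\alpha$:
\begin{equation}\label{alpha}
\hat\alpha=\cos t\,\re\theta+\sin t\,\im\theta+(\omega_y\,\dd x-\omega_x\,\dd y)\,e_3 .
\end{equation}
At $t=0$ we get
\[
\dd f=\Ad_F\partial_t\hat\alpha=\Ad_F\im\theta,\qquad
N\times\dd N=\Ad_F[e_3,[\hat\alpha,e_3]]=\Ad_F\re\theta .
\]
Hence $N\times\dd N+i\,\dd f=\Ad_F\theta$ has type $(1,0)$. So $f$ is a spherical
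frontal, and \eqref{oneform} gives \eqref{derivative}. The $e_3$-component of the
identity $\dd\hat\alpha+\hat\alpha\wedge\hat\alpha=0$ at $t=0$ reads
\[
\Delta\omega=\langle\re\theta(\partial_x)\times\re\theta(\partial_y),e_3\rangle
=\langle f_y\times(-f_x),N\rangle=D .
\]

Along $J$, the loop $\hat\eta(\partial_x)=p\cos t+q\sin t+c\,e_3$ is $\su$-valued. So
$\hat\Phi$ is unitary there, and $\hat F=\hat\Phi$, $\omega=0$ and
$\hat\alpha(\partial_x)=\hat\eta(\partial_x)$. Comparing with \eqref{alpha} gives
$\omega_y=c$. At $t=0$ we get $F^{-1}F_x=p+c\,e_3$, so $F=F_0$ and $N=N_0$ on $J$.
Finally $f_x=\Ad_{F_0}q=f_0'$ on $J$ and $f(x_*)=0$, so $f=f_0$ on $J$.
\end{proof}

\subsection{The regular geometric Cauchy problem}
Let $f_0$ have unit speed, and take $E_1=f_0'$ and $E_2=N_0\times f_0'$. Put
\[
\mu=\langle f_0'\times N_0,N_0'\rangle,\qquad
\kappa_n=\langle f_0'',N_0\rangle,\qquad
\kappa_g=\langle f_0'',N_0\times f_0'\rangle .
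\]
By \eqref{angular}, $p=\mu e_1-\kappa_ne_2$, $q=e_1$ and $c=\kappa_g$. On $J$ we have
$D=\langle f_0',N_0'\rangle=-\kappa_n$. If $f_0$ has curvature $\kappa\ne0$, torsion
$\tau$ and principal normal $\mathbf n$, then it is a geodesic exactly when
$N_0=\pm\mathbf n$, and $N_0=\mathbf n$ gives
$(\mu,\kappa_n,\kappa_g)=(\tau,\kappa,0)$. Theorem \ref{main} therefore becomes:

\begin{theorem}[{\cite[Proposition 4.1 and Theorem 4.4]{B}}]\label{regular}
Let $(f_0,N_0)$ be Cauchy data with $|f_0'|=1$. The unique spherical frontal with these
data is given by the DPW method with potential
\[
\hat\eta=\left(\Big(\frac{\mu-i}{2}e_1-\frac{\kappa_n}{2}e_2\Big)\lambda+\kappa_ge_3
+\Big(\frac{\mu+i}{2}e_1-\frac{\kappa_n}{2}e_2\Big)\lambda^{-1}\right)\dd z .
\]
It is immersed on a neighbourhood of $J$ if and only if $\kappa_n$ has no zero on $J$.
In particular, a unit speed analytic curve with nowhere vanishing curvature is a geodesic
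of a unique spherical frontal. This frontal is immersed near $J$, and is obtained by
taking $(\mu,\kappa_n,\kappa_g)=(\tau,\kappa,0)$.
\end{theorem}

\subsection{The singularities}
Along $J$ we have $f_y=\Ad_{F_0}p$ and $f_x=\Ad_{F_0}q$, so $J$ is singular exactly when
$p$ and $q$ are linearly dependent. Consider data
\begin{equation}\label{singdata}
p=a\,e,\qquad q=b\,e,
\end{equation}
where $e\in\pp$ is a constant unit vector and $a,b:J\to\R$ are analytic functions with
no common zero. Put $E=\Ad_{F_0}e$. On $J$ we have $f_x=bE$ and $f_y=aE$. So $f$ is a
front of rank one there, and $\ker\dd f$ is spanned by $a\partial_x-b\partial_y$.

Since $\Ad_{\exp(se_3)}$ is the rotation through the angle $s$ about $e_3$, equation
\eqref{derivative} becomes
\[
f_y+if_x=\phi\,\Ad_F\big(\cosh\omega\;e+i\sinh\omega\;e_3\times e\big),\qquad
\phi(z):=a(z)+ib(z).
\]
Multiplying a vector of $\C^3$ by $\phi$ multiplies the cross product of its imaginary
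and real parts by $|\phi|^2$. Hence
\begin{equation}\label{sinh}
D=-|\phi|^2\sinh\omega\cosh\omega .
\end{equation}
As $\phi$ has no zero on $J$, the area density is a non-vanishing multiple of $\omega$
near $J$. On $J$ we have $\omega_{xx}=0$ and $\Delta\omega=D=0$, so $\omega_{yy}=0$.
Together with \eqref{omega}, this says that
\begin{equation}\label{jet}
\omega(x,y)=c(x)\,y+O(y^3).
\end{equation}

\begin{proposition}\label{types}
Let $f$ be the solution with data \eqref{singdata}, and let $x_0\in J$.
\begin{enumerate}
\item The singular point $x_0$ is non-degenerate if and only if $c(x_0)\neq0$.
\item It is a cuspidal edge, a swallowtail or a cuspidal butterfly if and only if
$c(x_0)\neq0$ and the order of vanishing of $b$ at $x_0$ is $0$, $1$ or $2$ respectively.
\item It is a cuspidal beaks if and only if $c=0$ and $abc'\neq0$ at $x_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
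The first item is immediate from \eqref{jet}. For the others we use the criteria of
Section \ref{criteria}.

If $c(x_0)\neq0$, then $\omega$ is a non-vanishing multiple of $y$ near $x_0$. So we may
take $\delta=y$ and $\xi=a(x)\partial_x-b(x)\partial_y$, and then
$\xi^{k+1}\delta=-(a\partial_x)^kb$. Since $a(x_0)\ne0$ if $b(x_0)=0$, the least $k$ for
which this is non-zero at $x_0$ is the order of vanishing of $b$.

If $c(x_0)=0$, take $\delta=\omega$. By \eqref{jet}, it equals $c'(x_0)(x-x_0)y$ up to
terms of order three. At this critical point $\xi^2\delta=\Hess\delta(\xi,\xi)$ depends
only on the value of $\xi$ there, which we may take to be $a\partial_x-b\partial_y$. So
$\det\Hess\delta=-(c')^2$ and $\xi^2\delta=-2abc'$ at $x_0$.
\end{proof}

The functions $a,b,c$ have a simple geometric meaning. By \eqref{pqc},
\[
f_0'=bE,\qquad E'=c\,N_0\times E,\qquad N_0'=-a\,N_0\times E .
\]
Where $b\neq0$, these are the Frenet equations of $f_0$ for the frame
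$(E,N_0\times E,N_0)$ and the arc-length $\dd s=b\,\dd x$. The (signed) curvature and
the torsion are
\begin{equation}\label{frenet}
\kappa=c/b,\qquad\tau=a/b .
\end{equation}

\subsection{The singular geometric Cauchy problem}
Let $f_0$ be a unit speed analytic curve which is not a straight line. The zeros of
$f_0''$ are isolated and of finite order. Factoring them out, we can write
$f_0''=\kappa\mathbf n$, where $\mathbf n$ is an analytic unit vector field and the
analytic function $\kappa$ may change sign. So the binormal
$\mathbf b=f_0'\times\mathbf n$ and the torsion $\tau$ are analytic on all of $J$.

\begin{theorem}[{\cite[Theorems 4.6 and 4.7]{B}}]\label{edge}
There is a unique spherical frontal which has $f_0$ as a singular curve. It is given by
the DPW method with potential
\[
\hat\eta=\left(\frac{\tau-i}{2}\,e_1\lambda+\kappa\,e_3
+\frac{\tau+i}{2}\,e_1\lambda^{-1}\right)\dd z .
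\]
A point $x_0\in J$ is non-degenerate if and only if $\kappa(x_0)\neq0$, and it is then a
cuspidal edge. It is a cuspidal beaks if and only if $\kappa(x_0)=0$,
$\kappa'(x_0)\neq0$ and $\tau(x_0)\neq0$.
\end{theorem}

\begin{proof}
Let $N_0$ be the normal of any solution along the singular curve. By \eqref{density},
$\langle f_0',N_0'\rangle=0$, so $N_0$ is orthogonal to $f_0''$ as well as to $f_0'$.
Hence $N_0=\pm\mathbf b$ where $\kappa\neq0$, and by continuity this holds on $J$ with a
single sign. So the solution is the one with Cauchy data $(f_0,\mathbf b)$. In the
Frenet frame these data have the form \eqref{singdata}, with $e=e_1$ and
$(a,b,c)=(\tau,1,\kappa)$. Now apply Theorem \ref{main} and Proposition \ref{types}.
\end{proof}

\subsection{Singular curves that need not be regular}
Taking $e=-e_2$ and $a=1$ in \eqref{singdata} allows $f_0'$ to vanish, and supplies the
remaining non-degenerate singularities.

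\begin{theorem}[{\cite[Theorem 4.8, and the converse in Theorem 4.6]{B}}]
\label{nonregular}
Let $b,c:J\to\R$ be analytic, with $c$ nowhere zero. The DPW method with potential
\begin{equation}\label{second}
\hat\eta=\left(\frac{-1+ib}{2}\,e_2\lambda+c\,e_3
+\frac{-1-ib}{2}\,e_2\lambda^{-1}\right)\dd z
\end{equation}
gives a spherical frontal for which $J$ is a non-degenerate singular curve, with
$|f_0'|=|b|$. The singularity is:
\begin{enumerate}
\item a cone point if and only if $b\equiv0$;
\item a swallowtail at $x_0$ if and only if $b(x_0)=0$ and $b'(x_0)\neq0$;
\item a cuspidal butterfly at $x_0$ if and only if $b(x_0)=b'(x_0)=0$ and
$b''(x_0)\neq0$;
\item a cuspidal edge at $x_0$ if and only if $b(x_0)\neq0$, and then $b=1/\tau$ and
$c=\kappa/\tau$ near $x_0$.
\end{enumerate}
Up to a rigid motion and a holomorphic change of coordinate, every cuspidal edge of a
spherical frontal arises locally from Theorem \ref{edge}, and every non-degenerate
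singularity arises locally from Theorem \ref{edge} or from \eqref{second}.
\end{theorem}

\begin{proof}
The direct statements follow from Theorem \ref{main}, Proposition \ref{types}, the
formula $f_0'=bE$, and \eqref{frenet}.

For the converse, let $z_0$ be a non-degenerate singular point of a spherical frontal.
Then $\dd f\neq0$ at $z_0$, since otherwise $f_x$ and $N_x$ would both vanish there and
$D=\langle f_x,N_x\rangle$ would have a critical point. So $(f,N)$ is an immersion at
$z_0$. The singular set near $z_0$ is a regular analytic curve, along which at least one
of $f$ and $N$ is therefore regular. Parameterize this curve by the arc-length of that
map, and extend the parameter to a holomorphic coordinate. We can then choose the frame
so that $q=e_1$ in the first case, and $p=-e_2$ in the second. Since $p$ and $q$ are
linearly dependent, the data have the form \eqref{singdata}, with $e=e_1$ and $b=1$, or
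with $e=-e_2$ and $a=1$. By Theorem \ref{main}, $f$ is the DPW solution for these data,
and $c\neq0$ by Proposition \ref{types}. The potential is that of Theorem \ref{edge} in
the first case, by \eqref{frenet}, and is \eqref{second} in the second.

At a cuspidal edge, $\xi\delta\neq0$. So the point is non-degenerate, $\ker\dd f$ is
transverse to the singular curve, and the first case applies.
\end{proof}

\section{Conclusions and further questions}

The potentials of \cite{B} are all instances of \eqref{potential}, and the criteria for
singularities all come from \eqref{jet}. The conditions $\kappa'\neq0$ and $\tau\neq0$
for a cuspidal beaks also acquire a simple meaning. The first says that a second branch
of the singular set crosses $J$, necessarily at a right angle in the parameter domain.
The second says that the null direction $\tau\partial_x-\partial_y$ is not tangent to
that branch.

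By \eqref{omega} and \eqref{sinh}, the function $\omega$ solves the scalar Cauchy problem
\[
\Delta\omega+|\phi|^2\sinh\omega\cosh\omega=0,\qquad
\omega(x,0)=0,\qquad\omega_y(x,0)=c(x),
\]
which determines its whole Taylor series along $J$. We have needed only the terms of order
at most two in $y$. It would be interesting to see whether the higher terms describe the
more degenerate singularities of rank one as simply.

\end{document}
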